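\documentclass[12pt]{article}
\title{A short proof of the amenability of\\ quadratic automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mbar}{{\overline m}}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Amir, Angel and Vir\'ag that
  automaton groups of quadratic activity are amenable. Recurrence of the
  relevant Schreier graphs comes from a single test function, defined by a
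  one-line recursion, whose energy is bounded by the activity. The argument
  applies directly to the given automaton and needs neither mother groups nor
  cutsets.
\end{abstract}

\section{Introduction}

Automaton groups are specified by a finite amount of data, yet they include
groups as intricate as the Grigorchuk and Basilica groups. They act on the
rooted tree $T$ of finite words over an alphabet $X$ with $m\ge2$ letters, and
hence on its \textbf{rays} $x=x_0x_1x_2\dots$. The \textbf{section} of
$g\in\Aut(T)$ at a word $v$ is the automorphism $g_v$ defined by
$g(vw)=g(v)g_v(w)$. An \textbf{automaton} is a finite set $S\subset\Aut(T)$
that is closed under taking sections, and the group it generates is an
\textbf{automaton group}. We may and do assume that $S$ is symmetric and
contains the identity $1$.

The \textbf{activity} $a_n(g)$ counts the words $v$ of length $n$ with
$g_v\ne1$. An automaton group has \textbf{degree} at most $d$ if
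$a_n(g)=O(n^d)$ for each of its elements. Sidki introduced this hierarchy
\cite{Sidki00}, showed that its members contain no non-abelian free group, and
posed the following problem \cite{Sidki04}.

\begin{question}
  Must an automaton group of finite degree be amenable?
\end{question}

Bartholdi, Kaimanovich and Nekrashevych \cite{BKN} settled degree $0$. Amir,
Angel and Vir\'ag settled degree $1$ in \cite{AAV1} and degree $2$ in
\cite{AAV2}. Our purpose is to give a simpler proof of the last result.

\begin{thm}[\cite{AAV2}]\label{T:main}
  Automaton groups of degree at most $2$ are amenable.
\end{thm}

The papers \cite{BKN,AAV1} embed the given group in a universal \textbf{mother
group} of the same degree, and find a random walk of zero entropy on the
latter. Entropy also handles contracting automaton groups of any finite degree
\cite{MBNZ}, but groups of positive degree need not be contracting. Juschenko,
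Nekrashevych and de la Salle \cite{JNS} found another route, which derives
amenability from recurrence of Schreier graphs. (The \textbf{Schreier graph} of
a ray has its orbit as vertex set, and an edge $(x,gx)$ for every vertex $x$
and every $g\in S$.) Like \cite{AAV2} we take this route, and so the task is to
prove the following.

\begin{thm}\label{T:rec}
  In an automaton group of degree at most $2$, every eventually periodic ray
  has a recurrent Schreier graph.
\end{thm}

In degree $3$ this is false \cite{AV}. The only earlier proof of recurrence in
degree $2$ that we know of is the one in \cite{AAV2}. It starts from the
embedding theorem of \cite{AAV1}, projects the Schreier graph of the zero ray
in the mother group to a weighted binary graph, and orders that graph by a Gray
code. It then works out which edges lie in which of a family of overlapping
cutsets, and applies a weighted Nash-Williams inequality proved for the
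purpose.

We replace all of these steps by one test function. Roughly speaking, it
records the position at which a ray becomes constant, with a bounded
correction. The correction is chosen so that a generator does not alter the
function at all if it spends a long time in the last non-trivial cycle that it
visits. The remaining cases are counted by the activity. The outside results
used for Theorem~\ref{T:main} are the flow criterion for transience and the
general criterion of \cite{JNS}, stated as Theorem~\ref{T:JNS} below.

\subsection{Collapsed automata}

The elements of $S$ are called \textbf{states}. On reading a letter $b$ in
state $s$, the automaton writes $s(b)$ and moves to the state $s_b$. An initial
state and a word thus determine a \textbf{path} in $S$. A step with $s_b=s$ is
a \textbf{loop}. We call $S$ \textbf{collapsed} if
\begin{enumerate}[nosep,label=(C\arabic*)]
\item no path returns to a state that it has left, and
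\item every state other than $1$ has at most one loop.
\end{enumerate}
It is well known that an automaton of finite degree becomes collapsed when $X$
is replaced by a suitable power $X^N$ (Lemma~\ref{L:collapse}).

Let $\Omega$ be the set of eventually constant rays. For $x\in\Omega$ let
$\ell(x)$ be the least $n\geq 0$ with $x_n=x_{n+1}=\cdots$. A collapsed
automaton preserves $\Omega$ (Lemma~\ref{L:lip}), and we write $\cG$ for the
union of the Schreier graphs of the rays in $\Omega$. Throughout, $R=|S|$.

\subsection{Results for collapsed automata}

Theorem~\ref{T:rec} follows from an estimate that holds in every degree.

\begin{thm}\label{T:energy}
  Let $S$ be a collapsed automaton. There are a constant $C$ and a function
  $f:\Omega\to[0,\infty)$ with $|f-\ell/R|\le1$ such that, for all $g\in S$ and
  $n\ge1$,
  \[
    \sum_{x\,:\,\ell(x)<n}\big(f(gx)-f(x)\big)^2\le C\big(1+a_n(g)\big).
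  \]
\end{thm}

In degree $2$ the energy of $f$ up to height $n$ is therefore $O(n^2)$, like
that of the distance function on $\Z^2$, and recurrence follows for the same
reason as it does there.

\paragraph{Structure of the paper.}
Section~\ref{sec:action} collects three facts about paths in an automaton, and
Section~\ref{sec:max} introduces the recursion that defines $f$.
Theorems~\ref{T:energy} and~\ref{T:rec} are proved in
Section~\ref{sec:energy}. For completeness, Section~\ref{sec:amen} writes out
the passage from recurrence to amenability, which \cite{AAV2} quotes from
\cite{JNS}. Section~\ref{sec:mother} is a supplement, showing that the same
recursion gives the resistance bounds of \cite{AAV2}.

\section{Combinatorial description of the action}\label{sec:action}

Reading $N$ letters at a time turns $S$ into an automaton over $X^N$. This
does not change the group or its action on rays, and does not increase the
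degree. The first lemma is standard; see \cite{Sidki00,BKN,AAV1}.

\begin{lemma}\label{L:collapse}
  If $S$ has finite degree and $R!$ divides $N$, then $S$ is collapsed as an
  automaton over $X^N$.
\end{lemma}

\begin{proof}
  The state $1$ is never left, so consider $s\ne1$. If two distinct words $w$
  of length $k$ satisfied $s_w=s$, their concatenations would give
  $a_{kn}(s)\ge2^n$. So there is at most one of each length, which proves (C2).
  Now let $s_w=s$, where $|w|$ is a positive multiple of $N$, and let $p$ be
  the shortest non-empty word with $s_p=s$. Then $|p|\le R$, so $|p|$ divides
  $N$, and by uniqueness $w$ is a power of $p$. Hence the path of $w$ is at $s$
  after every $N$ letters, which proves (C1).
\end{proof}

For the rest of this section $S$ is collapsed. By (C1), every path has fewer
than $R$ steps that are not loops.

\begin{lemma}\label{L:lip}
  If $g\in S$ and $x\in\Omega$, then $gx\in\Omega$ and
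  $|\ell(gx)-\ell(x)|\le R$.
\end{lemma}

\begin{proof}
  One of the $R$ letters starting at position $\ell(x)$ is read along a loop.
  From then on the input letter and the state stay the same, and so does the
  output letter. Thus $\ell(gx)\le\ell(x)+R$. The reverse bound follows by
  applying this to $g^{-1}$.
\end{proof}

Fix $g\in S$. A word $v$ is an \textbf{exit word} of $g$ if $g_v=1$ and no
proper prefix of $v$ has this property. Its \textbf{delay} is the length of the
last maximal run of consecutive loops in its path, or $0$ if the path has no
loop. By (C1) and (C2), an exit word with delay $j\ge1$ has the form
\begin{equation}\label{eq:exit}
  v=u\,b^j z,\qquad 1\le|z|<R.
\end{equation}
Here $s=g_u\neq1$ is the state of the last run, $u$ is the shortest prefix
leading to $s$, the letter $b$ is the loop at $s$, and $z$ does not begin with
$b$.

\begin{lemma}\label{L:count}
  For each $j\ge0$, at most $m^R(1+a_n(g))$ exit words of $g$ have delay $j$
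  and length at most $n$.
\end{lemma}

\begin{proof}
  There are fewer than $m^R$ words of length less than $R$. This settles the
  case $j=0$, and for $j\ge1$ it bounds the number of choices of $z$ in
  \eqref{eq:exit}. The word $ub^{n-|u|}$ has length $n$ and section $s\ne1$, so
  it is one of $a_n(g)$ words. It determines $b$, which is its last letter, and
  $u$, which is its shortest prefix with the same section.
\end{proof}

\section{A smoothed maximum}\label{sec:max}

Fix an integer $K\ge1$. We define $\rho$ on finite subsets of
$\{0,1,2,\dots\}$ by adding elements in increasing order. Set
$\rho(\emptyset)=0$ and, if $n$ exceeds all elements of $A$,
\begin{equation}\label{eq:rho}
  \rho(A\cup\{n\})=n+\min\Big\{1,\ \frac{n-\rho(A)}{K}\Big\}.
\end{equation}
This function stays close to the maximum. Unlike the maximum, it ignores the
position that follows the first element after a long gap. In exchange it
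depends on the earlier elements, but only weakly.

\begin{prop}\label{P:rho}
  Let $A$ and $B$ be finite sets of non-negative integers.
  \begin{enumerate}[nosep,label=\textup{(\roman*)}]
  \item If $A\ne\emptyset$, then $\max A\le\rho(A)\le\max A+1$.
  \item Let $k\ge K$. If $A$ and $B$ both contain $k$, are both disjoint from
    $[k-K,k)$, and agree on $[k+2,\infty)$, then $\rho(A)=\rho(B)$.
  \item Let $k\ge0$, and suppose that $A$ and $B$ have the same elements
    $k_1<\dots<k_r$ in $[k,\infty)$, where $r\ge1$. Put $k_0=k-1$. Then
    $|\rho(A)-\rho(B)|\le K^{1-r}$, and $\rho(A)=\rho(B)$ if $k_i-k_{i-1}>K$
    for some $1\le i\le r$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By induction $\rho(A)\le n$ in \eqref{eq:rho}, so the minimum lies in
  $[0,1]$. This gives (i). Consequently, if an element $n\ge K$ is preceded by
  $K$ integers outside the set, then the value is at most $n-K$ before $n$ is
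  added, and exactly $n+1$ afterwards. Call this a reset at $n$.

  In (ii) both sets have a reset at $k$, to the value $k+1$. Adding the element
  $k+1$ leaves this value unchanged, and all later elements are common to $A$
  and $B$.

  In (iii) both values lie in $[k_1,k_1+1]$ once $k_1$ is added. The right side
  of \eqref{eq:rho} is $(1/K)$-Lipschitz in $\rho(A)$, so each further element
  shrinks the difference by a factor of at least $K$. If $k_i-k_{i-1}>K$, then
  both sets have a reset at $k_i$, and the values agree from then on.
\end{proof}

\section{Energy in $\cG$}\label{sec:energy}

Let $S$ be collapsed, and put $M=m^R$ and $K=2M$. We cut the positions into
blocks of length $R$ and record the blocks in which the letter changes. For
$x\in\Omega$ let
\[
  A(x)=\big\{\lfloor i/R\rfloor : x_i\ne x_{i+1}\big\},
  \qquad f(x)=\rho(A(x)).
\]
(Comparing consecutive letters is also the idea behind the embedding into
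mother groups in \cite{BKN,AAV1}.) If $x$ is constant, then $f(x)=\ell(x)=0$.
Otherwise $f(x)$ and $\ell(x)/R$ both lie between $\max A(x)$ and
$\max A(x)+1$. Hence $|f-\ell/R|\le1$, and Lemma~\ref{L:lip} gives
\begin{equation}\label{eq:lip}
  |f(gx)-f(x)|\le3\le K\qquad(g\in S,\ x\in\Omega).
\end{equation}

We now show that exit words with a long delay carry no energy, and that any
exit word carries a bounded amount.

\begin{lemma}\label{L:long}
  If $x\in\Omega$ begins with an exit word of $g\in S$ with delay
  $j\ge(K+1)R$, then $f(gx)=f(x)$.
\end{lemma}

\begin{proof}
  Using \eqref{eq:exit}, write
  \[
    x=u\,b^jz\,w,\qquad gx=u'c^jz'w,
  \]
  where $|u'|=|u|$, $|z'|=|z|$ and $c=s(b)$. Since $s$ permutes the letters and
  $z$ does not begin with $b$, the word $z'$ does not begin with $c$. So both
  rays are constant on the positions from $|u|$ to $i=|u|+j-1$, and both change
  letter between $i$ and $i+1$.

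  Let $k=\lfloor i/R\rfloor$. Then $A(x)$ and $A(gx)$ both contain $k$. We have
  $kR\ge i-R+1\ge|u|+KR$, so $k\ge K$ and both sets are disjoint from
  $[k-K,k)$. The common tail $w$ starts at position $i+1+|z|<(k+2)R$, so the
  sets agree on $[k+2,\infty)$. Now apply Proposition~\ref{P:rho}(ii).
\end{proof}

\begin{lemma}\label{L:any}
  If $v$ is an exit word of $g\in S$, then the sum of $(f(gx)-f(x))^2$ over all
  $x\in\Omega$ that begin with $v$ is at most $K^3$.
\end{lemma}

\begin{proof}
  Let $k=\lceil|v|/R\rceil$. The rays $x$ and $gx$ agree from position $|v|$
  on, so $A(x)$ and $A(gx)$ have the same elements $k_1<\dots<k_r$ in
  $[k,\infty)$, where $r\ge0$. By Proposition~\ref{P:rho}(iii), or by
  \eqref{eq:lip} if $r=0$, we have $|f(gx)-f(x)|\le K^{1-r}$.

  Fix $r$ and count the rays $x$ with $f(gx)\ne f(x)$. By
  Proposition~\ref{P:rho}(iii) there are at most $K^r$ choices of
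  $k_1,\dots,k_r$. There are at most $M$ choices of $x_{|v|}\dots x_{kR}$, and
  for each $i$ at most $M$ choices of $x_{k_iR+1}\dots x_{(k_i+1)R}$. Every
  other letter after $v$ repeats its predecessor, so these choices determine
  $x$. The sum is therefore at most
  \[
    \sum_{r\ge0}M(KM)^rK^{2-2r}=MK^2\sum_{r\ge0}2^{-r}=K^3.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:energy}]
  A ray with $\ell(x)<n$ is determined by its first $n$ letters. So for at most
  $a_n(g)$ such rays the section of $g$ after $n$ letters is non-trivial, and
  by \eqref{eq:lip} each of these contributes at most $9$. Every other such ray
  begins with an exit word of length at most $n$. By Lemma~\ref{L:long} only
  the delays $j<(K+1)R$ contribute. Lemmas~\ref{L:count} and~\ref{L:any} now
  bound the whole sum by
  \[
    9a_n(g)+(K+1)R\cdot M\big(1+a_n(g)\big)\cdot K^3.\qedhere
  \]
\end{proof}

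\begin{proof}[Proof of Theorem~\ref{T:rec}]
  Let $o$ be the given ray. Apply Lemma~\ref{L:collapse} with $N$ divisible
  also by the period of $o$. We may then assume that $S$ is collapsed and
  $o\in\Omega$.

  Let $\varphi_n=\max\{0,1-f/n\}$. Then $\varphi_n\to1$ pointwise, and
  $\varphi_n$ vanishes outside the finite set $\{\ell<R(n+1)\}$. For an edge
  $e=(x,y)$ of $\cG$ put $d\varphi_n(e)=\varphi_n(x)-\varphi_n(y)$. Since $S$
  is symmetric, Theorem~\ref{T:energy} gives
  \[
    \sum_e d\varphi_n(e)^2
    \le\frac{2C}{n^2}\sum_{g\in S}\big(1+a_{R(n+1)}(g)\big)=O(1).
  \]
  Thus $d\varphi_n$ is bounded in $\ell^2$ and tends to $0$ on each edge, so it
  tends to $0$ weakly. If the component of $o$ were transient, it would carry a
  unit flow $\theta\in\ell^2$ from $o$ to infinity \cite{Lyons}. Summation by
  parts would give $\varphi_n(o)=\langle\theta,d\varphi_n\rangle\to0$, whereas
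  $\varphi_n(o)\to1$.
\end{proof}

\section{From recurrence to amenability}\label{sec:amen}

The induction on the degree in this section is due to Juschenko, Nekrashevych
and de la Salle \cite[Section~5]{JNS}.

Let $G$ and $H$ be groups of homeomorphisms of the space of rays. Call a
homeomorphism \textbf{regular at $x$} if it agrees near $x$ with an element of
$H$. The \textbf{group of germs} of $G$ at $x$ is the stabilizer of $x$ modulo
the elements that act trivially near $x$. The following is
\cite[Theorem~3.1]{JNS}, applied to the groupoid of germs of $H$.

\begin{thm}[\cite{JNS}]\label{T:JNS}
  Let $G$ be generated by a finite symmetric set $S$. Then $G$ is amenable
  provided that
  \begin{enumerate}[nosep,label=\textup{(\arabic*)}]
  \item the group of all everywhere regular homeomorphisms is amenable;
  \item each $g\in S$ is regular at all but finitely many points;
  \item if some $g\in G$ is not regular at $x$, then the Schreier graph of $x$
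    is recurrent;
  \item the group of germs of $G$ at each point is amenable.
  \end{enumerate}
\end{thm}

For $d\ge-1$ let $P_d$ be the set of $g\in\Aut(T)$ that have finitely many
distinct sections and satisfy $a_n(g)=O(n^d)$. It is closed under taking
sections, and it is a group because $(gh)_v=g_{h(v)}h_v$. The elements of
$P_{-1}$ have $a_n(g)=0$ for large $n$, so $P_{-1}$ is locally finite.

\begin{lemma}[\cite{Sidki00}]\label{L:drop}
  Let $d\ge0$, let $S\subset P_d$ be collapsed, and let $s\in S$ have a loop
  $b$. Then $s_c\in P_{d-1}$ for every letter $c\ne b$.
\end{lemma}

\begin{proof}
  We may assume $s\ne1$. For $t\in S$ let $k(t)$ be the largest number of
  non-identity states with a loop that a path from $t$ can visit. A path of
  length $n$ avoiding $1$ is specified by its non-loop steps, for which there
  are finitely many options, and by an arbitrary distribution of the remaining
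  steps among the loops on the way. So $a_n(t)$ has order $n^{k(t)-1}$ if
  $k(t)\ge1$, and is eventually $0$ if $k(t)=0$. By (C1) and (C2),
  $k(s_c)<k(s)\le d+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  We show for $d=0,1,2$ in turn that $P_d$ is amenable over every alphabet.
  Each finite subset of $P_d$ lies in an automaton $S\subset P_d$, so it
  suffices to treat $G=\langle S\rangle$. By Lemma~\ref{L:collapse} we may take
  $S$ to be collapsed. We apply Theorem~\ref{T:JNS} with $H=P_{d-1}$, which is
  amenable by induction.

  (1) By compactness, an everywhere regular homeomorphism permutes the
  cylinders of some level $n$ and acts on the tails in each by an element of
  $H$. It thus lies in the increasing union of the amenable groups
  $H^{X^n}\rtimes\Sym(X^n)$.

  (2) If $g_v\in H$ for a prefix $v$ of $x$, then $g$ is regular at $x$:
  replacing the other sections at level $|v|$ by $1$ gives an element of $H$.
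  For $g\in S$, one of the first $R$ letters of $x$ is read along a loop. If
  some later letter is different, then by Lemma~\ref{L:drop} the first such
  letter leads to a section in $H$. So $g$ is regular outside the finite set
  $\{x\in\Omega:\ell(x)<R\}$.

  (3) The complement of $\Omega$ is $G$-invariant and the generators are
  regular on it, hence so is every element of $G$. On $\Omega$,
  Theorem~\ref{T:rec} applies.

  (4) If $x\notin\Omega$, then by (3) the group of germs embeds in that of $H$,
  which is a quotient of a subgroup of $H$. Now let $x$ end in $bbb\dots$. Call
  an automorphism $h$ \textbf{$b$-directed} if $h_b=h$ and $h_c\in H$ for all
  $c\ne b$. For every $g\in G$, the sections of $g$ along $x$ are eventually
  equal to a $b$-directed automorphism $g_x$. For generators this follows from
  (C1) and Lemma~\ref{L:drop}. It passes to products because $h'h$ is
  $b$-directed whenever $h$ is $b$-directed and $h'$ is $h(b)$-directed.

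  On the stabilizer of $x$, the map $g\mapsto g_x$ is a homomorphism whose
  kernel consists of the elements acting trivially near $x$. Each $h$ in its
  image fixes $b$, so $h(b^ncw)=b^nh(c)h_c(w)$ for $c\neq b$. Hence restriction
  to the words that begin with a letter of $Y=X\setminus\{b\}$ embeds the image
  in the amenable group $H^Y\rtimes\Sym(Y)$.
\end{proof}

\section{Resistance in the mother groups}\label{sec:mother}

This section is not needed for Theorem~\ref{T:main}. Let $\mbar=(m_i)_{i\ge0}$
be a sequence of integers with $2\le m_i\le M$. Up to loops and bounded edge
multiplicities, the Schreier graph $\cG_{d,\mbar}$ studied in \cite{AAV2} is
the following. Its vertices are the finitely supported integer sequences $x$
with $0\le x_i<m_i$. Two vertices are adjacent if they differ in exactly one
coordinate $k$, where either $k=0$, or else $x_{k-1}\ne0$ and at most $d$ of
$x_0,\dots,x_{k-2}$ are non-zero. Let $V_n$ be the set of vertices supported in
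$[0,n)$, and let $\Res$ denote effective resistance.

\begin{thm}[\cite{AAV2}]
  There is $c=c(M)>0$ such that, for all integers $0<s<t$, the resistance
  $\Res(V_s,V_t^c)$ is at least $c(t-s)$ in $\cG_{1,\mbar}$ and at least
  $c\log(t/s)$ in $\cG_{2,\mbar}$. In particular both graphs are recurrent.
\end{thm}

\begin{proof}
  Take $K=2M$ and $f(x)=\rho(\{i:x_i\ne0\})$. The height of an edge is the
  largest index at which one of its ends is non-zero. At both ends of an edge
  of height $n$ we have $n-1\le f\le n+1$.

  Consider the edges $(x,y)$ of height $n\ge1$ with $f(x)\ne f(y)$ that change
  coordinate $k$ and have $r$ non-zero digits after it. By
  Proposition~\ref{P:rho}(ii), either $k\le K$ or one of
  $x_{k-1-K},\dots,x_{k-2}$ is non-zero. This leaves $O(n^{d-1})$ choices for
  $x_0,\dots,x_k,y_k$. By Proposition~\ref{P:rho}(iii) there are at most
  $(KM)^r$ choices for the later digits, and $n-rK\le k\le n$. Each of these
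  edges has $|f(x)-f(y)|\le K^{1-r}$. The energy of $f$ at height $n$ is
  therefore
  \[
    O(n^{d-1})\sum_{r\ge0}(rK+1)2^{-r}=O(n^{d-1}).
  \]

  The truncation $F=\min\{t,\max\{s,f\}\}$ equals $s$ on $V_s$ and $t$ off
  $V_t$. It varies only on edges of height $n\in[s,t]$, and $F\ge n/2$ at their
  ends. For $d=1$ the energy of $F$ is thus $O(t-s)$. For $d=2$ the energy of
  $\log F$ is $O(\sum_{n=s}^t1/n)=O(\log(t/s))$. By Dirichlet's principle
  \cite[Chapter~2]{LP}, if a function of energy $E$ is constant on each of two
  sets, with values differing by $\Delta$, then the resistance between the sets
  is at least $\Delta^2/E$. Both bounds follow.
\end{proof}

\end{document}
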